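\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[The Melvin--Morton--Rozansky expansion at roots of unity]
{Colored HOMFLY-PT polynomials and the Melvin--Morton--Rozansky expansion at roots of unity}
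\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture of Lanina and Morozov describing the large color limit of the symmetrically colored HOMFLY-PT polynomials of a knot at a root of unity.
It is the leading term of a formula, valid to all orders, which expresses the expansion in every rank through the Alexander polynomial and the polynomial invariants of negative rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The best known bridge between quantum and classical knot invariants is the Melvin--Morton--Rozansky conjecture~\cite{MM}, proved by Bar-Natan and Garoufalidis~\cite{BNG}.
It says that when the color $r$ grows and $q$ tends to $1$, with $x=q^r$ fixed, the colored Jones polynomials of a knot tend formally to the inverse of its Alexander polynomial $\Delta(x)$.
Rozansky~\cite{Roz} then showed that the coefficient of $(q-1)^d$ in this expansion is a Laurent polynomial divided by $\Delta(x)^{2d+1}$.
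For the symmetric powers of the vector representation of $\mathfrak{sl}_N$ the limit is $\Delta(x)^{1-N}$, with one factor for each positive root that is not orthogonal to the highest weight.

\smallskip

One can let $q$ tend to a primitive $k$th root of unity $\zeta$ instead.
For $\mathfrak{sl}_2$ the limit is then the Akutsu--Deguchi--Ohtsuki polynomial divided by $\Delta(x^k)$.
This was predicted in~\cite{GHNPPS} and established by Willetts~\cite{Wil} and Martel--Willetts~\cite{MW} (see also~\cite{BH}, and~\cite{GW} for the higher order terms).
In higher rank the number of roots no longer gives the right exponent.
Writing $J_N(x,q)$ for the continuation in $x=q^r$ of the symmetrically colored $\mathfrak{sl}_N$-invariants, Lanina and Morozov~\cite[(2.8)]{LM} conjectured that for every knot
\begin{equation}\label{eq:conj}
J_N(x,\zeta)=\frac{\mathrm{Pol}_{N,k}(x)}{\Delta(x^k)^{\lfloor (N+k-2)/k\rfloor}}
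\end{equation}
for some Laurent polynomial $\mathrm{Pol}_{N,k}$.
They also asked whether the single Alexander polynomial, which governs all the limits at $q=1$, gets replaced at $\zeta$ by $k$ independent polynomials.

\smallskip

In this paper we prove~\eqref{eq:conj}, identify the numerators, and show that the exponent is optimal.
We also extend the formula to all orders in $q-\zeta$.
The method is to let the rank $N$ run over all the integers, and to compare the ranks $N$ and $N-k$.

\subsubsection*{Outline of the paper and statement of the main results}

Let $H_r(\mathbf a,q)$ be the HOMFLY-PT polynomial of a zero-framed knot $K$, colored by the one-row partition $(r)$ and normalized to be $1$ on the unknot.
Our variables $q$, $\mathbf a$ and $x$ are the squares of the variables $q$, $A$ and $\mathfrak t$ of~\cite{LM}, and $\Delta$ is symmetric with $\Delta(1)=1$.
In Section~\ref{sec:generic} we construct, for each $N\in\bZ$, the unique series
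\[
J_N(x,q)=\sum_{L\geq 0}c_{N,L}(q)\,(1-x)(1-xq^{-1})\dotsm(1-xq^{1-L}),\qquad c_{N,L}\in\bZ[q^{\pm1}],
\]
such that $J_N(q^r,q)=H_r(q^N,q)$ for all $r\geq 0$.
For $N\geq 2$ it is a trace over tensor powers of a parabolic Verma module.
For $N\leq 1$ the state spaces are finite dimensional, and
\[
G_M(x,q):=J_{1-M}(x,q),\qquad M\geq 0,
\]
is a Laurent polynomial.
We have $G_0=1$ and $G_1=\Delta(x)$.
Up to conventions, $G_M$ is the Links--Gould invariant of $\mathfrak{gl}(1|M)$ (see~\cite{GPM}), but we will not need this.

\smallskip

The series $J_N$ can be expanded in powers of $q-\zeta$, with coefficients in the $(x^k-1)$-adic completion of $\bZ[\zeta][x^{\pm1}]$, where $\Delta(x^k)$ is invertible.

\begin{thma}[Corollary~\ref{cor:main}, Proposition~\ref{prop:sharp}]
Let $\zeta$ be a primitive $k$th root of unity and let $N\geq 1$.
Put $m=\lfloor (N+k-2)/k\rfloor$ and $M=mk-N+1\in\{0,\dotsc,k-1\}$.
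For every knot we have
\[
J_N(x,q)=\sum_{d\geq 0}\frac{P_{N,d}(x)}{\Delta(x^k)^{m+2d}}\,(q-\zeta)^d,
\qquad P_{N,d}\in\bZ[\zeta][x^{\pm1}],
\]
with $P_{N,0}(x)=G_M(x,\zeta)$.
In particular~\eqref{eq:conj} holds, and $\mathrm{Pol}_{N,k}$ depends only on $N$ modulo~$k$.
The exponent in~\eqref{eq:conj} cannot be lowered for any $N$ and $k$.
\end{thma}

For symmetric colors this also answers the question above: when $k\geq 2$, the limits in all ranks are expressed through the $k-1$ polynomials $G_1(x,\zeta),\dotsc,G_{k-1}(x,\zeta)$.

\smallskip

Theorem~A comes from a family of congruences between different ranks.
They rest on an estimate proved in Section~\ref{sec:roots}, which says that $k$ odd letters of the state sum decouple from all the others near $\zeta$, and contribute a copy of the Burau representation.

\begin{thmb}[Theorem~\ref{thm:congruence}, Theorem~\ref{thm:formula}]
For all $N\in\bZ$ and $s\geq 0$, the expansion at $\zeta$ of
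\[
C_{N,s}:=\sum_{i=0}^{s}\binom{s}{i}\bigl(-\Delta(x^k)\bigr)^{s-i}J_{N-ik}
\]
is divisible by $(q-\zeta)^{\lceil s/2\rceil}$.
Moreover, for all $m\in\bZ$ we have
\[
J_{N+mk}=\sum_{s\geq 0}\binom{-m}{s}\frac{C_{N,s}}{\Delta(x^k)^{m+s}} .
\]
\end{thmb}

Some instances of the case $s=1$ are known.
For $k=1$ and positive rank it is contained in~\cite{BNG}.
In terms of Links--Gould invariants, the identity $G_k(x,\zeta)=\Delta(x^k)$ is due to De~Wit, Ishii and Links~\cite{DIL}, and $G_M(x,1)=\Delta(x)^M$ to Kohli and Patureau-Mirand~\cite{KPM}.
For $N=2$ and $k=1$, Theorem~A gives back Rozansky's rationality theorem.
None of these results is used below.

\smallskip

The proofs use only basic facts about Hecke algebras and symmetric functions.
In particular, all the $R$-matrices we need are computed from scratch.

\section{Colored HOMFLY-PT polynomials with a generic color}\label{sec:generic}

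We write $(z;q)_j=\prod_{i=0}^{j-1}(1-zq^i)$, and $\qbin{a}{j}=(q^a;q^{-1})_j/(q;q)_j$ for the Gaussian binomial coefficient.
We put $\cR=\bZ[q^{\pm1},x^{\pm1}]$ and $\nu_L=(x;q^{-1})_L\in\cR$.

\subsection{Symmetric powers}

\subsubsection{Alphabets and the Hecke algebra}

An \emph{alphabet} $A$ is a finite totally ordered set of letters, each of which is declared even or odd.
Let $V_A$ be the $\bQ(q)$-vector space with basis $(v_i)_{i\in A}$, and define an operator $T$ on $V_A\otimes V_A$ by
\[
T(v_i\otimes v_j)=
\begin{cases}
v_j\otimes v_i, & \text{if $i<j$},\\
q\,v_j\otimes v_i+(1-q)\,v_i\otimes v_j, & \text{if $i>j$},\\
v_i\otimes v_i, & \text{if $i=j$ is even},\\
-q\,v_i\otimes v_i, & \text{if $i=j$ is odd}.
\end{cases}
\]
This is the Perk--Schultz $R$-matrix~\cite{PS}, in the probabilistic normalization that goes back to Jones's bowling alley~\cite{Jones} (see also~\cite{LW,Big}).
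It makes $V_A^{\otimes d}$ a module over the Hecke algebra $\cH_d$ with quadratic relations $(T_i-1)(T_i+q)=0$.
Indeed, the words of a given content span a module induced from a one-dimensional module of a parabolic subalgebra.

Let $S^d=S_A^d$ be the quotient of $V_A^{\otimes d}$ by the images of all the $T_i-1$.
Then $S_A=\bigoplus_d S_A^d$ is the commutative polynomial algebra on the $v_i$, modulo the squares of the odd letters.
We always use its basis of monomials.
For $\alpha=(\alpha_1,\dotsc,\alpha_p)$ with sum $d$, we put $S^\alpha=S^{\alpha_1}\otimes\dotsm\otimes S^{\alpha_p}$, and we write $\pi\colon V_A^{\otimes d}\to S^\alpha$ for the projection.
The symmetrizing idempotents of the $\cH_{\alpha_i}$ define a section $\iota$ of $\pi$.
On a single factor $S^d$, the image of $\iota$ is fixed by $T_1,\dotsc,T_{d-1}$.
Explicitly, $\iota$ sends a monomial to the weighted average of the words of that content, where a word $i_1\dotsm i_d$ has weight $q^{\#\{l<l'\,:\,i_l<i_{l'}\}}$.

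\subsubsection{Natural maps}

We call a map $S^\alpha\to S^{\alpha'}$ \emph{natural} if it has the form $\pi g\iota$, for some $g\in\cH_d$ that does not depend on the alphabet.
Natural maps are closed under composition and tensor product, and a natural endomorphism of $S^d$ is a scalar.
We will use three kinds of natural maps.

The first is the multiplication $\mu\colon S^a\otimes S^b\to S^{a+b}$.
The second is the splitting $\delta_{a,b}=\qbin{a+b}{a}\pi\iota\colon S^{a+b}\to S^a\otimes S^b$.
The description of $\iota$ gives
\begin{equation}\label{eq:split}
\delta_{a,b}\Bigl(\prod_i v_i^{c_i}\Bigr)=\sum q^{\sum_{i<j}a_ib_j}\prod_i\qbin{c_i}{a_i}\;\prod_i v_i^{a_i}\otimes\prod_i v_i^{b_i},
\end{equation}
the sum being over all $a_i+b_i=c_i$ with $\sum a_i=a$.
The third is the crossing $\sR=\sR_A\colon S^a\otimes S^b\to S^b\otimes S^a$, given by the positive braid in which $a$ parallel strands pass over $b$ parallel strands.
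This braid descends to the quotients, so $\sR$ can be computed on any representative.
The maps $\mu$, $\delta$ and $\sR^{\pm1}$ have matrix entries in $\bZ[q^{\pm1}]$.

The operator $T^{-1}$ is obtained from $T$ by exchanging the two tensor factors and inverting~$q$.
This \emph{mirror} operation takes $\sR$ to $\sR^{-1}$, fixes $\mu$, and multiplies the splittings by powers of~$q$.
Hence every formula below for a positive crossing has a mirror version for a negative one.
We speak of the \emph{upper} and the \emph{lower} strand of a crossing.
At a positive crossing the upper strand goes from left to right.

\smallskip

Suppose that $A=A'\sqcup A''$, with all the letters of $A'$ smaller than those of $A''$, so that $S_A=S_{A'}\otimes S_{A''}$.
The next lemma is a cabled form of Jaeger's composition product~\cite{Jae}.

\begin{lem}\label{lem:exchange}
We have $\sR_A=\sX\circ(\sR_{A'}\otimes\sR_{A''})$, where $\sX$ is defined as follows.
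For $w'\in S^b_{A'}$, $u''\in S^a_{A''}$, and arbitrary $w''\in S_{A''}$, $u'\in S_{A'}$,
\[
\sX(w'w''\otimes u'u'')=\sum_{j\geq 0}(q;q)_j\,q^{(a-j)(b-j)}\,(w''\otimes u')\,\delta_{b-j,j}(w')\,\delta_{j,a-j}(u''),
\]
the product being taken in $S_A\otimes S_A$.
\end{lem}

\begin{proof}
Represent the two incoming bundles of strands by $u''\otimes u'$ and $w''\otimes w'$, and cut the crossing into four.
First $u'$ passes over $w''$, which is a plain flip.
Then come $\sR_{A''}$ and $\sR_{A'}$.
Finally, the $A''$-part of the upper bundle passes over the $A'$-part of the lower one.
It remains to compute this last crossing, which we apply to $\iota(u'')\otimes\iota(w')$.

On two letters from different parts of $A$, the operator $T$ is a combination of the flip and the identity, with coefficients that only depend on which of the two letters lies in $A''$.
Neither term changes the subwords formed by the letters of $A'$ and of $A''$.
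On two letters from the same part, $T$ acts on the corresponding subword as a generator of the Hecke algebra, and so it fixes $\iota(u'')$ or $\iota(w')$.
The result is therefore a linear combination of shuffles of $\iota(u'')$ and $\iota(w')$, with coefficients that only depend on $a$, $b$ and the shuffle.
A shuffle with $j$ letters of $A''$ in the first $b$ places projects to
$\delta_{b-j,j}(w')\delta_{j,a-j}(u'')\big/\bigl(\qbin{a}{j}\qbin{b}{j}\bigr)$.

Let $p(a,j)$ be the sum of the coefficients of these shuffles.
We can compute it when $A'$ and $A''$ are single even letters.
A letter of $A''$ passing over a bundle that contains $c$ letters of $A'$ stays on top with weight $q^c$, and is exchanged with one of them with weight $1-q^c$.
Thus $p(a+1,j)=q^{b-j}p(a,j)+(1-q^{b-j+1})p(a,j-1)$, and by induction
\[
p(a,j)=\qbin{a}{j}\qbin{b}{j}(q;q)_j\,q^{(a-j)(b-j)}.\qedhere
\]
\end{proof}

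\subsubsection{Traces}

Give each letter $i$ a weight $y_i$.
Let $y$ be the operator that multiplies $v_i$ by $y_i$ if $i$ is even and by $-y_i$ if $i$ is odd.
It acts on all tensor powers and commutes with natural maps.
We put $\Tr_y(f)=\tr(fy)$.

Let $\Lambda=\bigoplus_d\Lambda_d$ be the ring of symmetric functions over $\bZ$.
For $g\in\Lambda$, we write $g[A]$ for its image under the specialization of the power sums
$p_j\mapsto\sum_{i\text{ even}}y_i^j-\sum_{i\text{ odd}}y_i^j$.
The following is the super version of Ram's Frobenius formula~\cite{Ram}.

\begin{lem}\label{lem:super}
For each natural endomorphism $f$ of $S^\alpha$ there is $g\in\Lambda_{|\alpha|}\otimes\bQ(q)$ such that $\Tr_y(f)=g[A]$ for all weighted alphabets $A$.
\end{lem}

\begin{proof}
It is enough to treat elements of $\cH_d$ acting on $V_A^{\otimes d}$.
Modulo commutators, $\cH_d$ is spanned by tensor products of elements $T_1\dotsm T_{c-1}\in\cH_c$ (see~\cite{Ram}).
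A diagonal entry of $T_1\dotsm T_{c-1}$ is a product of diagonal entries of $T$, and it vanishes unless the word is weakly decreasing.
This gives
\[
1+(1-q)\sum_{c\geq 1}t^c\,\Tr_y(T_1\dotsm T_{c-1})=\prod_{i\text{ even}}\frac{1-qy_it}{1-y_it}\prod_{i\text{ odd}}\frac{1-y_it}{1-qy_it},
\]
and the right-hand side equals $\exp\sum_j(1-q^j)p_j[A]t^j/j$.
\end{proof}

Suppose that the partial trace of $(1\otimes y)T$ over the second factor is a scalar.
Since $\cH_d=\cH_{d-1}+\cH_{d-1}T_{d-1}\cH_{d-1}$, the weighted partial trace over the last strand then takes the image of $\cH_d$ to the image of $\cH_{d-1}$.
Consequently, the weighted partial trace of a natural endomorphism of $S^\alpha$ over all the factors but the first is a scalar.
We refer to this as the \emph{Markov property}.

\subsection{Knot invariants}

From now on we fix a word $\beta$ in the generators of the braid group on $n$ strands, whose closure is a knot $K$.
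If $\mathrm{wr}(\beta)$ is its writhe, then $\gamma=(\mathrm{wr}(\beta)-n+1)/2$ is an integer.

\subsubsection{Integral colors}

Take even letters $0<1<\dotsb<N-1$ with weights $y_i=q^i$.
The weighted partial traces of $T$ and $T^{-1}$ are $1$ and $q^{N-1}$, so $\Tr_y$ is the Markov trace that defines the $\mathfrak{sl}_N$-specialization of the HOMFLY-PT polynomial~\cite{Jones}.
Let $\beta$ act on $(S^r)^{\otimes n}$ through $\sR$.
Its weighted partial trace over the last $n-1$ factors is a scalar $\langle\beta\rangle_{N,r}$, and the usual definition by cabling reads
\begin{equation}\label{eq:homfly}
H_r(q^N,q)=q^{r(N-1)\gamma}\langle\beta\rangle_{N,r}.
\end{equation}
The prefactor is the one forced by the second Markov move: evaluating on $v_0^r$ and $v_{N-1}^r$ respectively shows that the partial traces of $\sR$ and $\sR^{-1}$ are $1$ and $q^{r(N-1)}$.
The other common convention replaces $K$ by its mirror image, which does not affect our statements.

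\subsubsection{The generic color}

For any alphabet $A$, define an operator on $(S_A\otimes S_A)[x^{\pm1}]$ by
\begin{equation}\label{eq:B}
\sB|_{S^a\otimes S^b}=\sum_{j=0}^{a}\frac{\nu_{b+j}}{\nu_b}\,\bigl(xq^{-b-j}\bigr)^{a-j}\,(\mu\otimes 1)(1\otimes\delta_{j,a-j})\,\sR .
\end{equation}
We say that in the $j$th term, $j$ letters \emph{drop} from the upper strand to the lower one.
To a negative crossing we assign the mirror operator $\overline{\sB}$, in which $x$ is inverted together with~$q$.

Adjoin to $A$ a new smallest even letter $0$.
The $r$th symmetric power for the enlarged alphabet is $\bigoplus_{d\leq r}v_0^{r-d}S^d_A$.
By Lemma~\ref{lem:exchange} with $A'=\{0\}$, the operators $\sR$ and $\sR^{-1}$ on its tensor square are $\sB$ and $\overline{\sB}$ at $x=q^r$.
When $A$ consists of $N-1$ even letters, one should think of $S_A[x^{\pm1}]$ as the parabolic Verma module for $\mathfrak{gl}_N\supset\mathfrak{gl}_1\times\mathfrak{gl}_{N-1}$ that interpolates the symmetric powers.

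\smallskip

The word $\beta$ now defines an operator on $S_A^{\otimes n}[x^{\pm1}]$.
Let $\tau_d(A)$ be the sum of the traces $\Tr_y$ of its diagonal blocks $S^\alpha\to S^\alpha$, over all $\alpha$ with $\alpha_1=0$ and $|\alpha|=d$.
Expanding~\eqref{eq:B} writes $\tau_d(A)$ as a finite sum over \emph{states}.
A state consists of $\alpha$ and of a number $j$ at each crossing, and it gives a degree to each arc of the closed braid.
It contributes a coefficient in $\cR$, times the trace of a composite of the maps $\mu$, $\delta$ and $\sR^{\pm1}$.
The next argument is the one used for $\mathfrak{sl}_2$ in~\cite{Wil}.

\begin{lem}\label{lem:walk}
If some arc of a state has degree $L$, then the coefficient of that state is divisible by $\nu_L$.
\end{lem}

\begin{proof}
Walk along $K$, starting from the bottom of the first strand, where the degree is~$0$.
The degree can only increase on the lower strand of a crossing.
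If it goes from $b$ to $b+j$ there, then the coefficient acquires the factors $1-xq^{-i}$ for $b\leq i<b+j$, up to a unit.
Since $K$ is a knot, the walk visits every arc.
So all these factors with $0\leq i<L$ occur.
\end{proof}

By Lemma~\ref{lem:super} there is a symmetric function $\tau_d$ of degree $d$ with $\tau_d(A)=\tau_d[A]$ for all $A$.
Taking $d$ even letters and using Lemma~\ref{lem:walk}, we see that its coefficients in the monomial basis lie in $\nu_{\lceil d/n\rceil}\cR$.
The Hall pairing with the $\tau_d$ is therefore a linear map
\begin{equation}\label{eq:phi}
\varphi\colon\Lambda\to\cR,\qquad \varphi(\Lambda_d)\subseteq\nu_{\lceil d/n\rceil}\cR .
\end{equation}
It extends to a map from $\prod_d\cR\otimes\Lambda_d$ to $\widehat\cR=\varprojlim\cR/(\nu_L)$.
Put $E(z)=\sum_d(-z)^de_d$, with $e_d$ the elementary symmetric functions.
The Cauchy identity~\cite[I.4]{Mac} gives
\begin{equation}\label{eq:cauchy}
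\sum_{d\geq 0}\tau_d(A)=\varphi\Bigl(\prod_{i\text{ odd}}E(y_i)\prod_{i\text{ even}}E(y_i)^{-1}\Bigr).
\end{equation}
If all the letters are odd, then $S_A$ is finite dimensional and the sum is finite.

\begin{defn}
Define $f_N$, for $N\in\bZ$, by $f_1=1$ and $f_{N}=f_{N+1}E(q^N)$. We put
\[
J_N=x^{(N-1)\gamma}\varphi(f_N)\in\widehat\cR .
\]
\end{defn}

\begin{prop}\label{prop:J}
The element $J_N$ is the only element of $\widehat\cR$ such that $J_N(q^r,q)=H_r(q^N,q)$ for all $r\geq 0$.
In particular, it is an invariant of $K$.
For $M\geq 0$, the invariant $G_M=J_{1-M}$ lies in $\cR$.
\end{prop}

\begin{proof}
Every element of $\widehat\cR$ is uniquely a series $\sum_Lc_L\nu_L$ with $c_L\in\bZ[q^{\pm1}]$.
As $\nu_L$ vanishes at $x=q^r$ exactly when $r<L$, the values at these points determine the $c_L$.

Set $x=q^r$.
By Lemma~\ref{lem:walk}, only the states with all degrees at most $r$ survive.
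For $N\geq 1$, take the even letters $1,\dotsc,N-1$ with weights $q^i$.
The surviving states compute $\langle\beta\rangle_{N,r}$ on the vector $v_0^r$, so the claim follows from~\eqref{eq:homfly} and~\eqref{eq:cauchy}.
For any $N\in\bZ$, the value of $\varphi(f_N)$ is obtained from the finite sum $\sum_d\tau_d|_{x=q^r}$ by the substitution $p_j\mapsto(q^j-q^{jN})/(1-q^j)$.
Thus $J_N(q^r,q)$ is a Laurent polynomial in $q^N$ over $\bQ(q)$.
It agrees with $H_r(q^N,q)$ for $N\geq 1$, and so it does for all $N$.

Finally, $f_{1-M}=E(1)E(q^{-1})\dotsm E(q^{1-M})$ corresponds to $M$ odd letters.
\end{proof}

\begin{rem}
In~\cite{LM} the continuation is defined by substituting $x$ for $q^r$ in the differential expansion~\cite[(4.7)]{LM}, whose $L$th term is a multiple of $\nu_L$, and then setting $q=\zeta$ term by term.
The uniqueness argument above also applies to coefficients $c_L\in\bQ(q)$ with no pole at $\zeta$.
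Hence that procedure yields our $J_N(x,\zeta)$.
\end{rem}

\subsubsection{The Alexander polynomial}\label{ssec:burau}

Let $\psi_t$ be the unreduced Burau representation, in which a generator acts by the block
$\left(\begin{smallmatrix}1-t&1\\ t&0\end{smallmatrix}\right)$.
Let $\psi'_t(\beta)$ be the matrix $\psi_t(\beta)$ without its first row and column, and put $D(t)=\det(1-\psi_t'(\beta))$.

We call a state whose degrees are all $0$ or $1$ a \emph{Burau state}.
Its weight $\omega(\sigma;t)$ is the product of $(-1)^{|\alpha|}$ and of one factor for each crossing, the exponent $\pm1$ being the sign of the crossing:
\begin{itemize}
\item $1$, if the incoming upper strand is empty;
\item $t^{\pm1}$, if only the upper strand is occupied and its letter does not drop;
\item $1-t^{\pm1}$, if only the upper strand is occupied and its letter drops;
\item $-t^{\pm1}$, if both strands are occupied.
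\end{itemize}
These are the matrix entries of the exterior algebra of $\psi_t$.
Expanding $D(t)$ in principal minors gives
\begin{equation}\label{eq:burau}
\sum_\sigma\omega(\sigma;t)=D(t).
\end{equation}
For $t=x$ they are also the entries of $\sB$ and $\overline\sB$ for a single odd letter.
Hence $G_1=x^{-\gamma}D(x)$.
Setting $x=q$ and using $H_1(1,q)=\Delta(q)$, we obtain
\[
D(t)=t^{\gamma}\Delta(t),\qquad G_1=\Delta(x).
\]

\section{Odd letters at a root of unity}\label{sec:roots}

We fix a primitive $k$th root of unity $\zeta$, and we write $\Phi_k$ for the $k$th cyclotomic polynomial.
By a \emph{block} we mean an alphabet of $k$ odd letters $0<\dotsb<k-1$ with weights $y_i=q^{k-1-i}$.
In~\eqref{eq:cauchy} a block contributes the factor
\[
Z=E(1)E(q)\dotsm E(q^{k-1}).
\]
Our aim is to compare $Z$ with the scalar $D=D(x^k)$.

\subsection{A single block}

The next lemma is the familiar fact that a trace vanishes when it factors through a simple object of quantum dimension zero.

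\begin{lem}\label{lem:negligible}
Let $A$ be a block, and let $f$ be an endomorphism of $S^\alpha$ composed of maps $\mu$, $\delta$ and $\sR^{\pm1}$, tensored with identities.
If the source of one of these maps has a tensor factor $S^d$ with $0<d<k$, then the Laurent polynomial $\Tr_y(f)$ vanishes at $q=\zeta$.
\end{lem}

\begin{proof}
Permuting the composite cyclically and conjugating by crossings, we can assume that $\alpha_1=d$.
The weighted partial trace of $T$ multiplies $v_i$ by
$qy_i-(1-q)\sum_{j<i}y_j=q^k$, so the Markov property holds.
The weighted partial trace of $f$ over all the factors but the first is thus a scalar~$c$.
It is a sum of matrix entries times weights, so $c\in\bZ[q^{\pm1}]$.
Now $\Tr_y(f)=(-1)^dc\,e_d(1,q,\dotsc,q^{k-1})$, and $e_d(1,\zeta,\dotsc,\zeta^{k-1})=0$.
\end{proof}

For a block, $S^k$ is spanned by the product $u$ of all the letters. We have
\begin{equation}\label{eq:full}
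y(u)=(-1)^kq^{k(k-1)/2}\,u,\qquad \sR(u\otimes u)=(-1)^kq^{k(k+1)/2}\,u\otimes u .
\end{equation}
For the second formula, apply Lemma~\ref{lem:exchange} one letter at a time.
All the terms with $j>0$ repeat an odd letter, and the letter $i$ contributes $-q\cdot q^{i}$.
Both scalars in~\eqref{eq:full} are equal to $-1$ at $q=\zeta$.

\subsection{Several blocks}

The following estimate is the heart of the paper.
The count of degrees in its proof is in the spirit of Rozansky's expansion of the $R$-matrix~\cite{Roz}.

\begin{prop}\label{prop:key}
For all $f\in\Lambda$ and $s\geq 0$, the element $\varphi\bigl(f\,(Z-D)^s\bigr)$ lies in $\cR$ and is divisible by $\Phi_k(q)^{\lceil s/2\rceil}$.
\end{prop}

\begin{proof}
Products of the $e_d$ span $\Lambda$, so we can take $f=E(z_1)\dotsm E(z_p)$ with indeterminates $z_i$, and extract coefficients at the end.
Let $A_0$ be an alphabet of $p$ odd letters with weights $z_i$, and let $A_1,\dotsc,A_s$ be blocks.
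We order the union $A$ of these \emph{parts} by $A_0<A_1<\dotsb<A_s$.
By~\eqref{eq:cauchy}, all the $\varphi(fZ^i)$ are finite state sums and lie in $\cR[z]$.
We put $q=\zeta e^{\hbar}$ and work in power series in $\hbar$ over the field $\bQ(\zeta)(x,z)$.
We must show that $\varphi(f(Z-D)^s)$ has order at least $s/2$ in $\hbar$.

\smallskip

\emph{Step 1: refining the state sum.}
Applying Lemma~\ref{lem:exchange} repeatedly, we write the operator $\sB$ for $A$ as a succession of moves:
\begin{enumerate}
\item the crossings $\sR_{A_I}$ within each part;
\item for $I=1,\dotsc,s$ in turn, an \emph{exchange}, in which some number $j$ of letters of $A_I$ go from the upper strand to the lower one, and $j$ letters of $A_0\cup\dotsb\cup A_{I-1}$ go the other way;
\item the drop in~\eqref{eq:B}.
\end{enumerate}
We do the same for $\overline\sB$.
By~\eqref{eq:split}, a splitting for a union of parts is the sum of the tensor products of the splittings $\delta_{a_I,b_I}$ for the parts, with coefficients $q^{\sum_{I<J}a_Ib_J}$.

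A \emph{history} of a part records its degrees on the $n$ strands at all stages, and the number of its letters that change strand in each move.
A \emph{refined state} is a choice of a history for each part.
The only condition relating different histories is that in each exchange, as many letters go up as go down.
We discard the histories in which a block has a degree larger than~$k$, since they contribute zero.
The contribution of a refined state is the product of:
\begin{enumerate}
\item[(a)] for each part, the trace $\Tr_y$ of the composite of maps $\mu$, $\delta$, $\sR^{\pm1}$ prescribed by its history;
\item[(b)] for each exchange, the factor $(q;q)_j$;
\item[(c)] for each drop, the factor $x^{a-j}\nu_{b+j}/\nu_b$, where $a$, $b$ and $j$ are summed over the parts;
\item[(d)] a power of $q$, whose exponent is a fixed integral quadratic form in the numbers recorded in the histories.
\end{enumerate}
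At negative crossings, $q$ and $x$ are inverted in (b) and (c).
Removing a block from $A$ has the same effect as giving it the empty history, in which all the numbers are zero.

We call a block \emph{regular} in a refined state if all its degrees are $0$ or $k$.
We call it \emph{free} if in addition none of its letters changes strand in an exchange.
Dividing all numbers by $k$ identifies the free histories with the Burau states.
The empty history is free, and a free history can be replaced by any other free history without changing the remaining ones.

\smallskip

\emph{Step 2: the blocks that are not free.}
Fix a set $F\subseteq\{1,\dotsc,s\}$.
Consider a refined state $\eta$ in which the blocks in $F$ are empty and the other blocks are not free, and let $W(\eta)$ be its contribution.
We claim that
\begin{equation}\label{eq:ordW}
\operatorname{ord}_\hbar W(\eta)\geq (s-|F|)/2 .
\end{equation}
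All the factors (a)--(d) lie in $\cR[z]$.
For a block that is not regular, the factor (a) has positive order by Lemma~\ref{lem:negligible}.
A regular block that is not free moves $k$ letters in some exchange.
The letters going down in an exchange belong to a single block, so $j\leq k$, and in this exchange $j=k$.
Its factor (b) therefore has positive order.
At most two regular blocks move in that exchange, one in each direction.
This proves~\eqref{eq:ordW}.

\smallskip

\emph{Step 3: the free blocks.}
Now give the blocks in $F$ arbitrary free histories $\sigma=(\sigma_I)_{I\in F}$.
We say that a function of $\sigma$ has \emph{range} at most $e$ if it is a sum of functions that each depend on at most $e$ of the $\sigma_I$.
We claim that the contribution of the resulting refined state is
\begin{equation}\label{eq:rho}
W(\eta)\,\rho_\eta(\sigma)\prod_{I\in F}\omega(\sigma_I;x^k),
\qquad\text{with}\quad
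\rho_\eta=\exp\sum_{e\geq 1}\rho_{\eta,e}\,\hbar^e,
\end{equation}
where $\rho_{\eta,e}$ has range at most $e+1$.
We go through the four kinds of factors.

By~\eqref{eq:full}, the factor (a) of a free block is $e^{c\hbar}$, with $c$ a number depending only on $\sigma_I$, times a sign.
This sign has one factor $-1$ for each occupied strand at the bottom of the braid, and one for each crossing where both strands are occupied, as in $\omega(\sigma_I;x^k)$.
The factors (b) do not change.
Since the numbers in a free history are multiples of $k$, the factor (d) is multiplied by $q^{kQ(\sigma)}=e^{kQ(\sigma)\hbar}$, with $Q$ an integer-valued function of range at most $2$.

In (c), the numbers $a$, $b$, $j$ increase by $ka'$, $kb'$, $kj'$, where $a'$, $b'$, $j'$ have range at most~$1$.
We have
\[
1-xq^{-i}=(1-x\zeta^{-i})\exp\sum_{e\geq 1}c_{e,i}\,i^e\hbar^e,
\]
where $c_{e,i}\in\bQ(\zeta)(x)$ depends on $i$ only modulo $k$.
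Multiplying over $L\leq i<L+kL'$ gives
\[
\nu_{L+kL'}=\nu_L\,(1-x^k)^{L'}\exp\sum_{e\geq 1}\theta_{L,e}(L')\,\hbar^e,
\]
with $\theta_{L,e}$ a polynomial of degree at most $e+1$.
So the factor (c) is multiplied by $x^{k(a'-j')}(1-x^k)^{j'}$, or by its mirror, and by an exponential of the required form.
This accounts for the remaining factors of the $\omega(\sigma_I;x^k)$, and proves~\eqref{eq:rho}.

Since $e+1\leq 2e$, the coefficient of $\hbar^d$ in $\rho_\eta$ has range at most $2d$.

\smallskip

\emph{Step 4: the alternating sum.}
Expand
\[
\varphi\bigl(f(Z-D)^s\bigr)=\sum_{U\subseteq\{1,\dotsc,s\}}(-D)^{|U|}\,\varphi\bigl(fZ^{s-|U|}\bigr).
\]
Compute $\varphi(fZ^{s-|U|})$ as the sum over the refined states in which the blocks in $U$ are empty.
For each $I\in U$, write the corresponding factor $D$ as $\sum_{\sigma_I}\omega(\sigma_I;x^k)$, using~\eqref{eq:burau}.
The set $F$ of free blocks contains $U$.
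Collecting terms according to $F$ and $\eta$, we obtain
\[
\sum_{F,\eta}W(\eta)\sum_{\sigma}\prod_{I\in F}\omega(\sigma_I;x^k)\sum_{U\subseteq F}(-1)^{|U|}\rho_\eta(\sigma^U),
\]
where $\sigma^U$ is $\sigma$ with the histories indexed by $U$ made empty.
The innermost sum kills every function that is independent of one of the $\sigma_I$.
By Step~3, it therefore has order at least $|F|/2$.
Together with~\eqref{eq:ordW}, this shows that the total has order at least $s/2$.
\end{proof}

\section{The expansion at a root of unity}\label{sec:expansion}

Let $\cO_0$ be the $(x^k-1)$-adic completion of $\bZ[\zeta][x^{\pm1}]$, and let $\cO=\cO_0[[h]]$ with $h=q-\zeta$.
We abbreviate $\Delta_k=\Delta(x^k)$.
Since $\Delta(1)=1$, the elements $\Delta_k$ and $D=x^{k\gamma}\Delta_k$ are units of $\cO_0$, and $\cO_0$ contains $\bZ[\zeta][x^{\pm1},\Delta_k^{-1}]$.

The product of any $k$ consecutive factors of $\nu_L$ is congruent to $1-x^k$ modulo $h$.
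So $\nu_L$ tends to zero in $\cO$, and there is a homomorphism $\widehat\cR\to\cO$.
The image of $J_N$ is its expansion at $\zeta$, and we denote it by the same symbol.
By~\eqref{eq:phi}, the map $\varphi$ extends to a continuous $\cO$-linear map from $\widehat\Lambda=\prod_d\cO\otimes\Lambda_d$ to $\cO$.

\subsection{Congruences between ranks}

Let $\mathfrak I_s\subseteq\widehat\Lambda$ be the ideal generated by the elements $(Z-D)^ah^b$ with $a+2b\geq s$.
We have $\mathfrak I_s\mathfrak I_{s'}\subseteq\mathfrak I_{s+s'}$.
Proposition~\ref{prop:key} and continuity give
\begin{equation}\label{eq:ideal}
\varphi(\mathfrak I_s)\subseteq h^{\lceil s/2\rceil}\cO .
\end{equation}
For a sequence $g$, we write $(\nabla g)_i=g_{i+1}-g_i$.

\begin{thm}\label{thm:congruence}
For all $N\in\bZ$ and $s\geq 0$ we have
\[
C_{N,s}=\sum_{i=0}^s\binom si(-\Delta_k)^{s-i}J_{N-ik}\ \in\ h^{\lceil s/2\rceil}\cO .
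\]
\end{thm}

\begin{proof}
Put $Z_l=\prod_{j=0}^{k-1}E(q^{N-lk+j})$ and $g_i=D^{-i}Z_1\dotsm Z_i$.
Since $f_{N-ik}=f_NZ_1\dotsm Z_i$, we have $\Delta_k^{-i}J_{N-ik}=x^{(N-1)\gamma}\varphi(f_Ng_i)$, and so
\[
C_{N,s}=x^{(N-1)\gamma}\Delta_k^s\;\varphi\bigl(f_N\,(\nabla^sg)_0\bigr).
\]
By~\eqref{eq:ideal}, it is enough to show that $\nabla^sg$ takes values in $\mathfrak I_s$.

We have $\nabla g=g\varepsilon$ with $\varepsilon_i=Z_{i+1}/D-1$.
We claim that $\nabla^e\varepsilon$ takes values in $\mathfrak I_{e+1}$.
Modulo $h$, the arguments of $E$ in $Z_l$ run over the $k$th roots of unity.
Hence $Z_l\equiv Z$ modulo $h$, which gives the claim for $e=0$.
The component of degree $d$ of $Z_l$ is $q^{-lkd}$ times that of $Z_0$, and $\nabla^e$ multiplies it by $(q^{-kd}-1)^e\in h^e\cO$.
For $e\geq 1$, the values of $\nabla^e\varepsilon$ thus lie in $\mathfrak I_{2e}\subseteq\mathfrak I_{e+1}$.

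The Leibniz rule for differences gives
\[
(\nabla^sg)_i=\sum_{e=0}^{s-1}\binom{s-1}{e}(\nabla^{s-1-e}g)_{i+e}\,(\nabla^e\varepsilon)_i ,
\]
and we conclude by induction on $s$.
\end{proof}

\subsection{Passing from negative to positive rank}

\begin{thm}\label{thm:formula}
For all $N,m\in\bZ$, the following equality holds in $\cO$:
\[
J_{N+mk}=\sum_{s\geq 0}\binom{-m}{s}\frac{C_{N,s}}{\Delta_k^{m+s}} .
\]
\end{thm}

\begin{proof}
Consider the sequence $u_i=\Delta_k^{-i}J_{N-ik}$, indexed by all the integers.
We have $(\nabla^su)_i=\Delta_k^{-i-s}C_{N-ik,s}$.
By Theorem~\ref{thm:congruence}, $\nabla^{2d+1}u$ vanishes identically modulo $h^{d+1}$.
So Newton's formula $u_i=\sum_s\binom is(\nabla^su)_0$ holds modulo $h^{d+1}$ for every $i\in\bZ$.
As $d$ is arbitrary, it holds in $\cO$.
Now take $i=-m$.
\end{proof}

\begin{cor}\label{cor:main}
Let $N\geq 1$, and write $N=1-M+mk$ with $0\leq M<k$, so that $m=\lfloor(N+k-2)/k\rfloor$.
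The coefficient of $(q-\zeta)^d$ in $J_N$ is $P_{N,d}/\Delta_k^{m+2d}$, where
\[
P_{N,d}=\sum_{s=0}^{2d}\binom{-m}{s}\Delta_k^{2d-s}\,[h^d]\,C_{1-M,s}\ \in\ \bZ[\zeta][x^{\pm1}]
\]
and $[h^d]$ denotes the coefficient of $h^d$. In particular,
\[
J_N(x,\zeta)=\frac{G_M(x,\zeta)}{\Delta(x^k)^{\lfloor(N+k-2)/k\rfloor}} .
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:formula} with $1-M$ in place of $N$.
The element $C_{1-M,s}$ is a combination of $G_M,G_{M+k},\dotsc,G_{M+sk}$ with coefficients in $\bZ[x^{\pm1}]$, so it lies in $\cR$ by Proposition~\ref{prop:J}.
By Theorem~\ref{thm:congruence}, it does not contribute to the coefficient of $h^d$ when $s>2d$.
\end{proof}

On each residue class of $N$ modulo $k$, the numerator $P_{N,d}$ is thus a polynomial in $N$ of degree at most $2d$.
For $k=1$ and $N=2$, the corollary expresses the $d$th term of Rozansky's expansion of the colored Jones polynomial through $G_1,\dotsc,G_{2d}$, for every $d\geq1$.
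For $k=2$ the leading terms involve only the Alexander polynomial:
\[
J_{2m+1}(x,-1)=\frac{1}{\Delta(x^2)^m},\qquad J_{2m}(x,-1)=\frac{\Delta(x)}{\Delta(x^2)^m}.
\]

\subsection{The exponent is optimal}

\begin{prop}\label{prop:sharp}
Let $K$ be the trefoil, and let $N$, $k$ and $m$ be as in Corollary~\ref{cor:main}.
Then $\Delta(x^k)^{m-1}J_N(x,\zeta)$ is not a Laurent polynomial.
\end{prop}

\begin{proof}
We must show that $\Delta(x^k)=x^k-1+x^{-k}$ does not divide $G_M(x,\zeta)$.
Take for $\beta$ the braid with three positive crossings on two strands, so that $\gamma=1$, and use $M$ odd letters.
The coefficients in~\eqref{eq:B} are polynomials in $x$ of degree $a$.
We have $a=0$ at the first crossing and $a\leq M$ at the other two.
Hence $x^MG_M(x,\zeta)$ is a polynomial of degree at most $2M<2k$.
It is not zero, because $G_M(1,q)=H_0(q^{1-M},q)=1$.
So it is not divisible by $x^{2k}-x^k+1$.
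\end{proof}

\subsection{Other colors}

Lanina and Morozov also consider the limits along the multiples of an arbitrary highest weight, for which they give no explicit formula at roots of unity.
Our results do not cover these.
For rectangular partitions, the polynomials $\nu_L$ should be replaced by products over the boxes of a Young diagram, and one would need an analogue of Proposition~\ref{prop:key} for the resulting state sum.

\end{document}
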